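# Greedy tree packings and minimum cuts without ideal loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Vos and Christiansen proved that after $O(\lambda^3\log m)$ greedily packed spanning trees, either some tree crosses a minimum cut exactly once, or contracting the lightly loaded edges turns some minimum cut into a trivial cut. We give a one-page proof from first principles, with a stronger conclusion and a smaller constant. A further page shows that the first alternative always holds, improving the best previous bound of $O(\lambda^5\log m)$ trees. This also shortens the derivation of their dynamic min-cut algorithm.

## 1. Introduction

Let $G=(V,E)$ be a connected loopless multigraph with $n$ vertices, $m\ge 2$ edges and minimum cut size $\lambda$. For $S\subseteq V$, let $E(S)$ be the set of edges inside $S$ and $\delta(S)$ the set of edges leaving $S$. Call $S$ *tight* if $|\delta(S)|=\lambda$.

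Given spanning trees $T_1,\dots,T_t$, the *load* $L_s(e)$ is the number of trees among $T_1,\dots,T_s$ that contain $e$. The trees form a *greedy packing* if each $T_{s+1}$ is a minimum spanning tree for the weights $L_s$. Ties may be broken arbitrarily.

### Previous results

Thorup [9, Theorem 9] showed that among $O(\lambda^7\log^3 m)$ greedy trees, one crosses some minimum cut exactly once. Arkhipov and Kolmogorov [1, Theorem 3.4] reduced this to $O(\lambda^5\log m)$.

The main structural theorem of de Vos and Christiansen [2, Theorem 4] uses fewer trees by allowing a second outcome. Put
$$a=\frac2\lambda-\frac1{2\lambda^2}.$$
They prove that if $t\ge1536\lambda^3\log m$, then either some tree crosses a minimum cut exactly once, or some trivial (single-vertex) cut of $G/\{e:L_t(e)<at\}$ is a minimum cut of $G$.

Theirs is the only proof of this theorem that I know of. It rests on the Nash-Williams–Tutte theorem, on Thorup's recursively defined *ideal loads*, and on Thorup's theorem that greedy loads approximate ideal loads from both sides. It then splits into cases on the least ideal load of a min-cut edge. A count over the recursive decomposition finds a trivial cut, and an optimization problem controls its interior.

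### What is new

**Theorem 1.** *Let $T_1,\dots,T_t$ be a greedy packing with $t\ge100\lambda^3\ln m$, and let $S$ be any inclusion-minimal tight set. Then at least one of the following holds.*

1. *Some $T_i$ crosses $\delta(S)$ exactly once.*
2. *$G[S]$ is connected, $L_t(e)<at$ for all $e\in E(S)$, and $L_t(e)\ge at$ for all $e\in\delta(S)$. Thus $S$ is a single vertex of $G/\{e:L_t(e)<at\}$, with degree $\lambda$ and no loops.*

This contains [2, Theorem 4], with the same threshold $a$, and it also identifies the cut. The proof in Section 2 uses none of the machinery above. Two ideas replace it:

- We fix a minimal tight set at the outset, so there is no trivial cut to search for.
- We obtain the lower bound on loads from the upper bound by a short double count (Lemma 2).

The remaining sections are not needed for Theorem 1. Section 3 uses the same two lemmas to improve the bounds of [1, 9].

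**Theorem 2.** *In every greedy packing with $t\ge1500\lambda^3\ln m$, some tree crosses some minimum cut exactly once.*

Section 4 deduces the dynamic min-cut theorem [2, Theorem 5]. The results of [2] on arboricity and on load approximation are not treated here.

## 2. Proof of Theorem 1

We use two facts about a minimum spanning tree $T$ of $G$.

**(M1)** $T$ contains a lightest edge of every cut.

**(M2)** Let $A$ be the set of edges of weight at least $x$. If $G[X]-A$ has $r$ components, then $|T\cap A\cap E(X)|\le r-1$.

The first is the usual cut property. For the second, (M1) shows that the fundamental cut of any $e\in T\cap A$ lies in $A$, so $e$ is a bridge of $T\cup(E\setminus A)$. Adding the edges of $T\cap A\cap E(X)$ to $G[X]-A$ one by one therefore merges two components each time.

A set $X\subseteq V$ has *strength at least $k$* if every partition of $X$ into $r$ parts has at least $k(r-1)$ edges joining different parts. Summing the degrees of the parts shows that $V$ has strength at least $\lambda/2$.

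Fix a greedy packing with $t\ge\lambda\ln m$, and put
$$\Delta=4\sqrt{t\ln m/\lambda}.$$
The first lemma is the standard multiplicative-weights estimate (compare [7, 8, 9, 10]), proved here directly from (M2).

**Lemma 1.** *If $X$ has strength at least $k\ge\lambda/2$, then $L_s(e)\le s/k+\Delta$ for all $e\in E(X)$ and $s\le t$. In particular, $L_s(e)\le 2s/\lambda+\Delta$ for every edge $e$.*

*Proof.* Let $H=E(X)$, let $\varepsilon=\sqrt{\lambda\ln m/t}\le1$, and let $w_s(e)=(1+\varepsilon)^{L_s(e)}$. The weights $w_s$ and $L_s$ order the edges in the same way. So for every set $A=\{e:w_s(e)\ge x\}$, (M2) and the strength of $X$ give
$$|T_{s+1}\cap A\cap H|\le|A\cap H|/k.$$
Integrating over $x>0$ gives $w_s(T_{s+1}\cap H)\le w_s(H)/k$. Hence $w_{s+1}(H)\le(1+\varepsilon/k)\,w_s(H)$, and for $e\in H$,
$$(1+\varepsilon)^{L_s(e)}\le w_s(H)\le m\exp(\varepsilon s/k).$$
Since $\ln(1+\varepsilon)\ge\varepsilon/(1+\varepsilon)$,
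$$L_s(e)\le(1+\varepsilon)\Big(\frac sk+\frac{\ln m}{\varepsilon}\Big)\le\frac sk+\frac{2\varepsilon t}{\lambda}+\frac{2\ln m}{\varepsilon}=\frac sk+\Delta.\qquad\square$$

**Lemma 2.** *If every tree crosses a minimum cut $C$ at least twice, then $L_s(e)\ge2s/\lambda-\Delta-2$ for all $e\in C$ and $s\le t$.*

*Proof.* Put $x=L_s(e)$ and $z=\lambda(x-\Delta)/2$. Lemma 1 gives $z\le s$. Count the pairs $(i,f)$ with
$$0\le i<s,\qquad f\in T_{i+1}\cap C,\qquad L_i(f)\le x.$$

- Each $f\in C$ is in at most $x+1$ pairs, because each use raises its load.
- Each $i$ is in at least one pair, by (M1) and $L_i(e)\le x$.
- Each $i<z$ is in at least two pairs, because Lemma 1 gives $L_i(f)\le x$ for every $f$.

Therefore $\lambda(x+1)\ge s+z$, which rearranges to $x\ge 2s/\lambda-\Delta-2$. $\square$

*Proof of Theorem 1.* The hypothesis on $t$ gives $\Delta\le0.4\,t/\lambda^2$ and $2\le0.1\,t/\lambda^2$. So $\Delta+2\le t/(2\lambda^2)$.

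By minimality, every nonempty proper subset $X$ of $S$ has $|\delta(X)|\ge\lambda+1$. If a partition of $S$ into $r\ge2$ parts has $b$ edges joining different parts, summing degrees gives
$$2b\ge r(\lambda+1)-\lambda>(r-1)(\lambda+1).$$
Thus $S$ has strength at least $(\lambda+1)/2$, and in particular $G[S]$ is connected. By Lemma 1, every $e\in E(S)$ satisfies
$$L_t(e)\le\frac{2t}{\lambda+1}+\Delta\le\frac{2t}\lambda-\frac t{\lambda^2}+\Delta<at.$$
If no tree crosses $\delta(S)$ exactly once, then by Lemma 2 every $e\in\delta(S)$ satisfies
$$L_t(e)\ge\frac{2t}\lambda-\Delta-2\ge at.\qquad\blacksquare$$

## 3. The first alternative always holds

We now prove Theorem 2. As in Thorup's argument [9], we contract light edges and use the fact that a tree has average degree below two. If every tight vertex has tree degree at least two, the other vertices have average tree degree below two. They have at least $\lambda+1$ edges each, so on average these edges gain load at a rate below $2/\lambda$. We show that this cannot continue for long.

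Suppose that $t\ge1500\lambda^3\ln m$ and that every tree crosses every minimum cut at least twice. Then $\lambda\ge2$. Put
$$y_s(e)=L_s(e)-\frac{2s}\lambda,\qquad D=\Delta+2,\qquad\kappa=\lambda+\frac12,\qquad s_0=\Big\lfloor\frac{2t}5\Big\rfloor.$$
We have $t/\lambda^2>2000$ and $\Delta<0.104\,t/\lambda^2$, so $3D<0.315\,t/\lambda^2$. Also $\lambda\kappa\le\frac54\lambda^2$ and $\kappa(\lambda+1)\le\frac{15}8\lambda^2$. Hence
$$\frac{s_0}{\lambda\kappa}\ge\frac{0.32\,t}{\lambda^2}-0.2>3D,\qquad\frac{t-s_0}{\kappa(\lambda+1)}\ge\frac{0.32\,t}{\lambda^2}>3D.\tag{1}$$

**Step 1: a fixed partition and fixed weights.** For a partition $P$ of $V$, let $\delta(P)$ be the set of edges joining different parts. Choose $P$ to minimize $2|\delta(P)|-\kappa|P|$, and let $F=\delta(P)$.

Refining a part cannot decrease this objective, so every part has strength at least $\kappa/2$. Since $2/\lambda-2/\kappa=1/(\lambda\kappa)$, Lemmas 1 and 2 and (1) give, for $s_0\le s\le t$,
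$$y_s(e)<-2D\ \text{ if }e\notin F,\qquad y_s(e)\ge-D\ \text{ if $e$ lies in a minimum cut}.\tag{2}$$
In particular, $F$ contains every minimum cut, and $|P|\ge2$.

Let $S_1,\dots,S_q$ be a largest family of pairwise disjoint tight sets. Define
$$c(e)=2-|\{i:e\in\delta(S_i)\}|\ \ge0.$$
If an edge set $A$ contains every minimum cut, then $c(A)=2|A|-\lambda q$. At most $q$ parts of $P$ are tight, so $2|F|\ge(\lambda+1)|P|-q$. Equivalently,
$$c(F)\ge(\lambda+1)(|P|-q).\tag{3}$$

**Step 2: heavy edges drift down.** Fix $s_0\le s<t$ and $x\in[-2D,-D]$, and let $A=\{e:y_s(e)\ge x\}$. By (2), $A$ lies in $F$ and contains every minimum cut.

Let $Q$ be the partition into components of $G-A$. Since $\delta(Q)\subseteq A$, the choice of $P$ gives $2|A|-\kappa|Q|\ge2|F|-\kappa|P|$. Together with (3), this yields
$$c(A)-\kappa(|Q|-q)\ \ge\ c(F)-\kappa(|P|-q)\ \ge\ \frac{c(F)}{2(\lambda+1)}.$$
By (M2), $|T_{s+1}\cap A|<|Q|$. Moreover, $T_{s+1}\cap A$ has at least two edges in each $\delta(S_i)$. Therefore
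$$c(T_{s+1}\cap A)<2(|Q|-q)\le\frac2\lambda\,c(A)-\frac{c(F)}{\kappa(\lambda+1)}.$$
In terms of $y$, this says
$$\sum_{e\in F:\ y_s(e)\ge x}c(e)\big(y_{s+1}(e)-y_s(e)\big)<-\frac{c(F)}{\kappa(\lambda+1)}.\tag{4}$$

Let $x$ be uniform in $[-2D,-D]$, and define
$$\varphi(y)=\Pr[x\le y],\qquad R(e)=\sum_{s=s_0}^{t-1}\varphi(y_s(e))\big(y_{s+1}(e)-y_s(e)\big).$$
Average (4) over $x$, sum over $s$, and apply (1). This gives
$$\sum_{e\in F}c(e)R(e)<-3D\,c(F).\tag{5}$$

**Step 3: no edge can drift that far.** Fix $e$ and write $y_s=y_s(e)$. Since $\varphi$ is $(1/D)$-Lipschitz,
$$R(e)\ge\int_{y_{s_0}}^{y_t}\varphi(y)\,dy-\frac1{2D}\sum_{s=s_0}^{t-1}(y_{s+1}-y_s)^2.$$
Lemma 1 gives $y_{s_0}\le D$, so the integral is at least $-\int_{-\infty}^D\varphi=-5D/2$. Each increment has absolute value at most $1$, so
$$\sum_s(y_{s+1}-y_s)^2\le\sum_s|y_{s+1}-y_s|\le L_t(e)+\frac{2t}\lambda\le\frac{5t}\lambda\le\Delta^2\le D^2.$$
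Thus $R(e)\ge-3D$ for every edge. Since $c\ge0$, this contradicts (5). $\blacksquare$

## 4. The dynamic algorithm

In this section $m\ge n$ is an upper bound on the number of edges, and $\tilde O$ hides polylogarithmic factors. We recover the following result, with unchanged running times.

**Corollary** ([2, Theorem 5]). *Under edge insertions and deletions, a deterministic algorithm maintains $\lambda$ whenever $\lambda\le\Lambda$, in $\tilde O(\Lambda^{5.5}\sqrt n)$ worst-case update time. With $\tilde O(\Lambda^5\sqrt m)$ worst-case update time, it can also list a minimum cut in $O(\lambda\log m)$ time.*

We use three published deterministic data structures, all also used in [2]. Their time bounds are worst-case.

- **(a)** A minimum spanning forest can be maintained in $\tilde O(\sqrt n)$ time per update [3, 4].
- **(b)** For a dynamic graph with a dynamic spanning tree, the smallest cut crossed once by the tree can be maintained in $\tilde O(\sqrt m)$ time per change. Its edges can be listed in $O(\log m)$ time each [9, Proposition 24].
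- **(c)** A subgraph with $O(\Lambda n)$ edges and the same value of $\min(\lambda,\Lambda+1)$ can be maintained in $\tilde O(\Lambda\sqrt n)$ time, with $O(1)$ edge changes per update [3, 6].

Theorem 2 makes the trivial-cut data structure of [2] unnecessary. We also replace their virtual edges and deletion queue by a cap on the loads.

Fix a positive integer $U$ and a tie-breaking order on the edges. In the *capped packing*, $W_0=0$, the tree $T_{s+1}$ is the minimum spanning tree for $W_s$, and
$$W_{s+1}(e)=\min\{U,\ W_s(e)+[e\in T_{s+1}]\}.$$
The next lemma adapts the non-expansion argument of Arkhipov and Kolmogorov [1], who temporarily discard overloaded elements instead of capping their loads.

**Lemma 3.** *Let $W_s$ and $W'_s$ be the capped loads in $G$ and in $G+g$, where $G$ is connected and $g$ is a new edge. Then $\sum_{e\in E}|W_s(e)-W'_s(e)|\le W'_s(g)\le U$.*

*Proof.* Let $\Gamma$ be the map on $\{0,\dots,U\}^E$ that performs one round in $G$. Raise one input weight $W(f)$ by one. If the tree stays the same, only the output at $f$ can change. Otherwise $f$ is replaced by one edge $f'$, and only the output at $f'$ can change. Either change has size at most one, so $\Gamma$ does not increase $\ell_1$-distances.

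Now compare $W'_{s+1}|_E$ with $\Gamma(W'_s|_E)$. The two underlying trees agree unless the first contains $g$. In that case the second replaces $g$ by an edge $f$ with $W'_s(f)\ge W'_s(g)$. So the two vectors are at distance at most one. If they differ, then $W'_s(g)\le W'_s(f)<U$, and hence $W'_{s+1}(g)=W'_s(g)+1$. The lemma follows by induction and the triangle inequality. $\square$

*Proof of the corollary.* We may assume that the graph stays connected. Indeed, give its edges weight $0$, and give a fixed dummy spanning path weight $1$ per edge. Using (a), add to the graph just those dummy edges that lie in the minimum spanning tree. An update becomes $O(1)$ updates, with insertions performed first. A dummy edge is present exactly when $\lambda=0$.

For each power of two $\mu\le\Lambda$, maintain a capped packing with
$$t=\lceil1500(2\mu)^3\ln m\rceil,\qquad U=\lceil3t/\mu\rceil.$$
Use one copy of (a) and one of (b) per tree, and report the smallest cut found in any copy. If $\mu\le\lambda<2\mu$, Lemma 1 bounds the uncapped loads by $3t/\lambda\le U$. That packing is therefore greedy, and Theorem 2 shows that the reported cut is minimum.

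After an update, process the trees of each packing in order. By Lemma 3, the structure for $T_{s+1}$ receives one insertion or deletion and at most $U$ weight changes. Each causes at most one swap of tree edges. These changes and swaps determine the changes to $W_{s+1}$.

In total there are $\sum_\mu O(tU)=\tilde O(\Lambda^5)$ operations, each taking $\tilde O(\sqrt m)$ time. Applying (c) first makes $m=O(\Lambda n)$ and gives the other bound. $\blacksquare$

## References

1. P. Arkhipov and V. Kolmogorov. Matroid base packings: improved dynamic matroid density and combinatorics of tree packings. arXiv:2511.13205.
2. T. de Vos ⓡ A. B. G. Christiansen. Tree-packing revisited: faster fully dynamic min-cut and arboricity. SODA 2025; arXiv:2405.09141. Theorem numbers refer to the arXiv version.
3. D. Eppstein, Z. Galil, G. F. Italiano and A. Nissenzweig. Sparsification: a technique for speeding up dynamic graph algorithms. *J. ACM* 44 (1997).
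4. G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. *SIAM J. Comput.* 14 (1985).
5. C. St. J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs; and W. T. Tutte. On the problem of decomposing a graph into $n$ connected factors. Both in *J. London Math. Soc.* 36 (1961).
6. H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica* 7 (1992).
7. S. A. Plotkin, D. B. Shmoys and É. Tardos. Fast approximation algorithms for fractional packing and covering problems. *Math. Oper. Res.* 20 (1995).
8. M. Thorup and D. R. Karger. Dynamic graph algorithms with applications. SWAT 2000.
9. M. Thorup. Fully-dynamic min-cut. *Combinatorica* 27 (2007).
10. N. E. Young. Randomized rounding without solving the linear program. SODA 1995.
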